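\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[On recognition of almost simple groups]{On recognition of almost simple groups of Lie type by nine element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a sufficiently large finite simple group of Lie type whose untwisted Lie rank is at least $5$, other than $L_6(q)$ and $U_6(q)$. We exhibit at most nine element orders of $L$ with the following property: if a finite group $G$ has elements of these orders and every element order of $G$ occurs in $\Aut L$, then $G$ has an almost simple quotient with socle $L$, up to interchanging $S_{2n}(q)$ and $O_{2n+1}(q)$. In particular, this applies to every group isospectral to an almost simple group with socle~$L$. The bound on the rank cannot be lowered.
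\end{abstract}

\maketitle

\section*{Introduction}

All groups in this paper are finite. The \emph{spectrum} $\omega(G)$ of a group $G$ is the set of orders of its elements. Two groups are \emph{isospectral} if their spectra agree, and $h(G)$ is the number of isomorphism types of groups isospectral to $G$. To solve the \emph{recognition problem} for $G$ means either to list these types or to show that $h(G)=\infty$. The latter happens exactly when $G$ is isospectral to a group with a nontrivial abelian normal subgroup \cite{MS}. In the \emph{prime graph} $GK(G)$, the vertices are the primes dividing $|G|$, and distinct primes $r$ and $s$ are adjacent when $rs\in\omega(G)$.

For simple groups the problem has recently been settled. Grechkoseeva and Rodionov \cite{GR} proved that a group isospectral to $L=L_8^\pm(q)$, $O_{10}^\pm(q)$ or $O_{12}^+(q)$, $q$ odd, is almost simple with socle $L$. Grechkoseeva, Staroletov and Vasil'ev \cite[Theorem~1]{GSV} then completed the proof that the same is true for every nonabelian simple group $L$ outside an explicit list. The earlier history can be found in \cite{Survey}.

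These theorems concern a simple group and assume that its whole spectrum is given. We relax both conditions. For almost simple groups of Lie type that are not simple, the results known to us deal with particular series; see \cite[Section~4]{Survey} and the recent paper \cite{GV}. One obstacle is that the proofs for simple groups start from a prime not adjacent to $2$, whereas an almost simple group, for instance $PGL_8(q)$ with $q$ odd, may have no such prime \cite{GKY}.

Let $\LL$ be the class of simple groups of Lie type of untwisted Lie rank at least $5$, with $L_6^\pm(q)$ removed. It consists of the following groups, in all characteristics:
$$L_n^\pm(q)\ (n\geq 7),\quad S_{2n}(q),\ O_{2n+1}(q),\ O_{2n}^\pm(q)\ (n\geq 5),\quad E_6^\pm(q),\ E_7(q),\ E_8(q).$$
Put $S_{2n}(q)^*=O_{2n+1}(q)$, $O_{2n+1}(q)^*=S_{2n}(q)$, and $L^*=L$ for the other $L\in\LL$. Call $L$ \emph{special} if $L=L_n^\varepsilon(q)$ and $\gcd(n,q-\varepsilon)$ has at least two odd prime divisors.

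\begin{theorem}\label{t:as}
For all but finitely many $L\in\LL$, the following hold whenever $L\leq H\leq\Aut L$ and $\omega(G)=\omega(H)$.
\begin{enumerate}
\item $G$ has an almost simple quotient with socle $L$ or $L^*$.
\item If $L$ is not special and $h(H)<\infty$, then $G$ itself is almost simple with socle $L$ or~$L^*$.
\item If $|H/L|$ is coprime to $|L|$, then $G$ is almost simple with socle $L$, and so $h(H)<\infty$.
\end{enumerate}
\end{theorem}

In Section~\ref{s:calc} we attach to each $L\in\LL$ a subset $\Omega(L)$ of $\omega(L)$ with at most nine elements. For the groups studied in \cite{GR}, four numbers suffice.

\begin{theorem}\label{t:few}
For all but finitely many $L\in\LL$ that are not symplectic groups in odd characteristic, every group $G$ with $\Omega(L)\subseteq\omega(G)\subseteq\omega(L)$ is almost simple with socle $L$.
\end{theorem}

Both theorems will be deduced from the next one, which is our main result.

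\begin{theorem}\label{t:main}
For all but finitely many $L\in\LL$, every group $G$ such that
$$\Omega(L)\subseteq\omega(G)\subseteq\omega(\Aut L)$$
has a normal subgroup $K$ for which $G/K$ is almost simple with socle $L$ or $L^*$. Moreover, $K$ is solvable unless $L$ is special.
\end{theorem}

The examples at the end of Section~\ref{s:equal} show that the rank $5$ cannot be replaced by $4$, that $L^*$ cannot be omitted, and that $K$ can be nonsolvable. We fall short of a complete statement in two respects. The groups $L_6^\pm(q)$ are not covered, and the proof gives no explicit bound for the finitely many excluded groups. Thus for small $L$ the theorems of \cite{GR,GSV} do not follow from ours.

The hardest point, as for simple groups, is to exclude a composition factor of Lie type in another characteristic. In \cite{Vas15,GR,GSV} this is done by going through the possible pairs of types. We use instead two arithmetic arguments that do not depend on the types: an inequality for common divisors of cyclotomic values (Proposition~\ref{p:gcd}) when the rank is bounded, and a gap argument when it is not. The proof of Theorem~\ref{t:main} does not use the solution of the recognition problem for simple groups.

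Section~\ref{s:prel} fixes the notation and gives the group-theoretic lemmas. Section~\ref{s:calc} contains the arithmetic inequality and the definition of $\Omega(L)$. The cases of different and equal characteristics are treated in Sections~\ref{s:cross} and~\ref{s:equal}, and Theorems~\ref{t:as} and~\ref{t:few} are derived at the end of Section~\ref{s:equal}.

\section{Notation and some general results}\label{s:prel}

We write $\pi(G)$ for the set of prime divisors of $|G|$, $\exp G$ for the exponent of $G$, and $\exp_r G$ for its $r$-part. Euler's function and the cyclotomic polynomials are denoted by $\varphi$ and $\Phi_j$. For $a\geq2$ and $j\geq3$, let $R_j(a)$ be the set of primes modulo which $a$ has multiplicative order $j$. These primes are odd and congruent to $1$ modulo $j$. By the Bang--Zsigmondy theorem, $R_j(a)\neq\varnothing$ unless $(a,j)=(2,6)$. The largest divisor of $a^j-1$ composed of primes from $R_j(a)$ is denoted by $k_j(a)$; it equals $\Phi_j(a)$ divided by a divisor of $j$.

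Let $X$ be a simple group of Lie type of untwisted rank $l$ over a field of order $q$ and characteristic $p$. We use the Atlas names, with $L_n^-=U_n$ and $E_6^-={}^2E_6$. The order of an element of $X$ is the product of a power of $p$ less than $4lp$ and a divisor of the exponent of a maximal torus. Let $J(X)$ be the set of indices $j$ such that $\Phi_j(q)$ occurs in the order formula for $X$. A prime from $R_j(q)$ divides $|X|$ if and only if $j\in J(X)$. In this case $k_j(q)\in\omega(X)$, provided that $X$ is not a Suzuki or Ree group.

If $X$ is $L_n^\pm(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$ or $O_{2n}^\pm(q)$, we call $n$ the \emph{parameter} of $X$ and define the \emph{weight} $w(j)$ of an index $j$ as follows (cf.\ \cite{VV05}). For linear groups, $w(j)=j$. For unitary groups, $w(j)$ is $2j$, $j/2$ or $j$ according as $j$ is odd, $j\equiv2\pmod4$ or $4\mid j$. For the other groups, $w(j)$ is $j$ for odd $j$ and $j/2$ for even $j$. Then $J(X)$ consists of all $j$ with $w(j)\leq n$, except that $2n$ is omitted for $O_{2n}^+(q)$, and $n$ is omitted for $O_{2n}^-(q)$ when $n$ is odd. Statements about adjacency in $GK(X)$ are taken from \cite{VV05,VV11}.

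\begin{lemma}[\cite{BG,But08,But10}]\label{l:tori}
Let $X$ be classical with parameter $n$. The maximal tori of $X$ are described by collections of \emph{parts} $(w_i,t_i)$, where $\sum w_i=n$ and $t_i=\pm1$. The only restrictions are $t_i=\varepsilon^{w_i}$ for $X=L_n^\varepsilon(q)$ and $\prod t_i=\varepsilon$ for $X=O_{2n}^\varepsilon(q)$. The exponent of such a torus is the least common multiple of the numbers $q^{w_i}-t_i$ divided by a divisor of $4n(q^2-1)$.
\end{lemma}

For a group of Lie type over a field of order $u$ and characteristic $v$, put $y=\sqrt{u/v}$ and $\kappa=1/v$ if it is a Suzuki or Ree group, and $y=u$, $\kappa=1$ otherwise.

\begin{lemma}\label{l:fixed}
Fix a Lie type of untwisted rank $l$. There are finitely many distinct irreducible polynomials $g_j\in\mathbb Z[Y]$, whose roots satisfy $|Y|^2=\kappa$ and whose leading coefficients are powers of $v$ (possibly $1$), with the following property. For every maximal torus $T$ of a simple group $S$ of this type, there is a set $J_T$ such that $\sum_{j\in J_T}\deg g_j\leq l$ and
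$$\exp T=c\prod_{j\in J_T}g_j(y),$$
where $c$ is a rational number with bounded numerator and denominator. Every $j$ lies in some $J_T$. Except for the Suzuki and Ree groups, the $g_j$ are the polynomials $\Phi_j$, $j\in J(S)$.
\end{lemma}

\begin{proof}
Up to a bounded subgroup and a bounded quotient, $T$ is $\mathbb Z^l/(yM-1)\mathbb Z^l$. Here $M$ is one of finitely many diagonalizable integer matrices, and $M/\sqrt{\kappa^{-1}}$ has finite order \cite[Chapter~3]{Car}. The exponent of this quotient is the denominator of $(yM-1)^{-1}$. Up to a bounded factor, this is the value at $y$ of the product of the distinct irreducible factors of $\det(YM-1)$.
\end{proof}

A prime $s\neq v$ is called \emph{parabolic} for $S$ if it divides the order of a proper parabolic subgroup. By the Borel--Tits theorem, this is so if $sv\in\omega(S)$. If $S$ is classical, then a comparison of $|S|$ with the orders of its Levi subgroups shows that $u$ has the same multiplicative order modulo all nonparabolic primes $s>3$ in $\pi(S)\setminus\{v\}$. This gives the next lemma (cf.\ \cite[Lemma~1.11]{GZ}).

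\begin{lemma}\label{l:par}
If $S$ is classical and $s,t>3$ are distinct nonadjacent primes in $\pi(S)\setminus\{v\}$, then one of them is parabolic.
\end{lemma}

We now turn to the normal structure. The following lemma is a variant of Vasil'ev's theorem \cite{Vas05} with no condition on the prime $2$.

\begin{lemma}\label{l:str}
Let $\rho$ be a coclique in $GK(G)$ with $|\rho|\geq3$. Then $G$ has a nonabelian simple chief factor $S$ such that at most one prime in $\rho$ divides $|G|/|S|$. The same holds, with the same $S$, for every coclique of size at least $3$ containing two primes coprime to $|G|/|S|$. If $K$ is the centralizer of this factor, then $S\leq G/K\leq\Aut S$.
\end{lemma}

\begin{proof}
Fix a chief series. Suppose that distinct $r,s,t\in\rho$ divide the orders of three distinct factors, in ascending order. Using the Frattini argument twice, we find an $r$-subgroup $R\neq1$, an $s$-subgroup $U\neq1$ normalizing $R$, and an element $x$ of order $t$ normalizing both. Then $U\langle x\rangle$ is a Frobenius group acting fixed-point-freely on $R$. This is impossible, because a Frobenius complement has nontrivial center.

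Hence the bipartite graph joining each prime in $\rho$ to the factors whose orders it divides has no matching of size $3$. By K\"onig's theorem, two vertices cover all its edges. They cannot both be primes, as $|\rho|\geq3$.

A chief factor whose order is divisible by two primes from $\rho$ is nonabelian and simple. There cannot be two such factors. Indeed, since outer automorphism groups of simple groups are solvable, the upper factor would be a composition factor of the centralizer of the lower one, and two primes from $\rho$ would be adjacent. So the edges are covered by one factor $S$ and at most one prime. This proves the first claim.

For a second coclique as in the statement, we obtain a factor $S'$ of the same series. One of the two given primes is coprime to both $|G|/|S|$ and $|G|/|S'|$, so $S'=S$. The last claim is clear.
\end{proof}

In the next three lemmas, $S\leq G/K\leq\Aut S$ for a nonabelian simple group $S$, and $s$ is an odd prime in $\pi(S)\setminus\pi(K)$. Similar arguments for solvable $K$ are used in \cite{Vas15,YGV}.

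\begin{lemma}\label{l:hall}
Every prime dividing the order of a nonabelian composition factor of $K$ is adjacent to $s$ in $GK(G)$. If $\pi$ is the set of primes in $\pi(K)$ not adjacent to $s$, then $K$ has a nilpotent Hall $\pi$-subgroup.
\end{lemma}

\begin{proof}
Let $X$ be a minimal subgroup of $G$ mapping onto $S$. Then $X$ is perfect and its proper normal subgroups lie in $K$. Take $x\in X$ of order $s$, and let $M=M_1\times\dots\times M_k$ be a nonabelian chief factor of $XK$ inside $K$, with $M_i$ simple.

If $X$ permutes the $M_i$ nontrivially, then so does $x$, and $C_M(x)$ contains a copy of $M_1$. Otherwise $X$ induces inner automorphisms on $M$, and $x$ centralizes $M$ because $s\nmid|M|$. Since $x$ acts coprimely on $K$, in both cases $\pi(M)\subseteq\pi(C_K(x))$. This is the first claim.

It follows that $K$ is $\pi$-solvable, so $K$ has an $x$-invariant Hall $\pi$-subgroup. As $x$ acts on it without nontrivial fixed points, it is nilpotent by Thompson's theorem.
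\end{proof}

We need the following theorem of Hall--Higman type \cite[(36.2)]{Asch}. Let $r,s,v$ be distinct primes with $s$ odd, let $x$ of order $s$ act nontrivially on a $v$-group $W$, and let $W\langle x\rangle$ act faithfully on a vector space over $\mathbb F_r$. Then $x$ fixes a nonzero vector, unless $v=2$ and $s$ is a Fermat prime.

\begin{lemma}\label{l:hh}
Let $S$ be of Lie type in characteristic $v$ and let $s$ be parabolic. If $v=2$, assume that $s$ is not a Fermat prime. Then $rs\in\omega(G)$ for every $r\in\pi(K)\setminus\{v\}$.
\end{lemma}

\begin{proof}
Assume that $rs\notin\omega(G)$. Let $R$ be a Sylow $r$-subgroup of $K$ and $N=N_G(R)$, so that $NK=G$. Let $P$ be a proper parabolic subgroup of $S$ of order divisible by $s$, and put $U=O_v(P)$. Recall that $C_P(U)\leq U$.

Let $W$ be a Sylow $v$-subgroup of the preimage of $U$ in $N$. By the Frattini argument, $W$ is normalized by an element $x\in N$ of order $s$ with nontrivial image in $P$. Thus $[W,x]\not\leq K$. Since $x$ has no nontrivial fixed points on $R/\Phi(R)$, the theorem quoted above shows that $[W,x]$ centralizes $R/\Phi(R)$, and hence $R$. So the image of $C_N(R)$ in $G/K$ is a nontrivial normal subgroup, and it contains $S$. Then $s$ divides $|C_N(R)|$, a contradiction.
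\end{proof}

\begin{lemma}\label{l:exc}
Let $S$ be an exceptional group of Lie type of sufficiently large order in characteristic $v$. Suppose that $s\neq v$ and $s$ is not a Fermat prime. Then $rs\in\omega(G)$ for every $r\in\pi(K)\setminus\pi(S)$.
\end{lemma}

\begin{proof}
Assume the contrary, so that $s$ is not parabolic by Lemma~\ref{l:hh}. With $R$ and $N$ as above, let $X_0$ be a minimal subgroup of $N$ mapping onto $S$. Then $X_0\cap K\leq\Phi(X_0)$ is nilpotent. Let $V$ be a minimal nontrivial $X_0$-invariant subgroup of $Z(R)$, and let $X$ and $F$ be the groups induced on $V$ by $X_0$ and $X_0\cap K$. Elements of order $s$ fix no nonzero vectors of $V$, so $X/F\simeq S$. Also $F$ is a nilpotent $r'$-group.

Take $x\in X$ of order $s$. By the Hall--Higman type theorem, $x$ centralizes every Sylow subgroup of $F$. As proper normal subgroups of $X$ lie in $F$, it follows that $F$ is central. Thus $X$ is a quasisimple $r'$-group, and it has an irreducible complex character $\chi\neq1$ with $\sum_{k=0}^{s-1}\chi(x^k)=0$.

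Put $M=N_X(\langle x\rangle)$. The $|X:M|$ conjugates of $\langle x\rangle$ intersect trivially, so orthogonality gives $\sum_{k=1}^{s-1}|\chi(x^k)|^2\leq|M|$. Hence $\chi(1)\leq\sqrt{s|M|}\leq|M|$.

The image of $x$ in $S$ centralizes no nontrivial $v$-element, so its connected centralizer in the algebraic group is a maximal torus. Therefore $|M|=O(y^l)$, where $l$ is the untwisted rank of $S$. On the other hand, the bounds of Landazuri and Seitz \cite{LS} give $\chi(1)\geq cy^{l+1}$ for all exceptional types, with an absolute constant $c>0$. This is impossible for large $y$.
\end{proof}

\section{Preliminary calculations and some properties of spectra}\label{s:calc}

\subsection{Common divisors of cyclotomic values}
The proof of the next proposition combines three known ideas. The first is an auxiliary polynomial, as in Runge's method. The second is Skolem's approach to the greatest common divisor of the coordinates of a point on a curve (see \cite{Bar}). The third is the comparison of a curve with its reciprocal, familiar from counting torsion points on curves (see \cite{BS}).

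\begin{prop}\label{p:gcd}
Let $f_1,\dots,f_k$ be distinct cyclotomic polynomials. Let $g_1,\dots,g_l\in\mathbb Z[Y]$ be pairwise nonproportional irreducible polynomials whose roots all satisfy $|Y|^2=\kappa$, where $\kappa>0$ is rational. Suppose that $(q,y)$ runs over a sequence of pairs of coprime positive integers such that $q\to\infty$ and the limits
$$\lambda=\lim\frac{\log y}{\log q}\in(0,\infty),\qquad x_{ij}=\lim\frac{\log\gcd(f_i(q),g_j(y))}{\log q}$$
exist. Then
$$\sum_{i,j}\frac{x_{ij}^2}{\lambda\deg f_i\deg g_j}\leq2.$$
\end{prop}

\begin{proof}
Let $Z_{ij}\subset\mathbb C^2$ be the set of common zeros of $f_i(X)$ and $g_j(Y)$, and put $n_{ij}=|Z_{ij}|=\deg f_i\deg g_j$. Assume that $\Sigma=\sum x_{ij}^2/n_{ij}>2\lambda$.

\textbf{1.} We show that the points $(q,y)$ lie on a curve. Choose $\beta$ with $\sqrt{2\lambda\Sigma}<\beta<\Sigma$, fix a large integer $t$, and put $m_{ij}=\lfloor tx_{ij}/n_{ij}\rfloor$. Membership in all the ideals $(f_i(X),g_j(Y))^{m_{ij}}$ of $\mathbb Q[X,Y]$ amounts to
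$$\sum n_{ij}\,m_{ij}(m_{ij}+1)/2=t^2\Sigma/2+O(t)$$
linear conditions. There are at least $t^2\beta^2/(4\lambda)$ monomials of degree at most $t\beta/2$ in $X$ and at most $t\beta/(2\lambda)$ in $Y$. Hence some nonzero integer combination $F$ of these monomials lies in all the ideals.

The numbers $D_{ij}=\gcd(f_i(q),g_j(y))$ have bounded pairwise common divisors, since these divide fixed nonzero resultants. So $\prod D_{ij}^{m_{ij}}$ divides $cF(q,y)$ for a fixed integer $c\neq0$. This product equals $q^{\sum m_{ij}x_{ij}+o(1)}$, and $\sum m_{ij}x_{ij}=t\Sigma+O(1)>t\beta$. Since $|F(q,y)|\leq q^{t\beta+o(1)}$, we get $F(q,y)=0$ for large $q$.

Passing to a subsequence, we have $P(q,y)=0$ for an irreducible $P\in\mathbb Q[X,Y]$. It is absolutely irreducible, as it has infinitely many rational zeros. Its degrees $a$ in $X$ and $b$ in $Y$ are positive.

\textbf{2.} Let $C$ be the smooth projective model of the curve $P=0$, and let $\mu_z$ be the multiplicity of the plane curve at a point $z$. The functions $X$ and $Y$ on $C$ have degrees $b$ and $a$. We use the quasi-equivalence of heights on curves \cite[B.3.2, B.3.5]{HS}: along our sequence, the logarithmic height $\mathrm{ht}$ of the image under a morphism $C\to\mathbb P^d$ of degree $\delta$ is $(\delta/b+o(1))\log q$. In particular, $\lambda=a/b$.

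For nonzero integers $f$ and $g$, we have $\log\gcd(f,g)=\mathrm{ht}(1:f:g)-\mathrm{ht}(f:g)$. For functions $f(X)$ and $g(Y)$ on $C$, the degrees of the morphisms $(1:f:g)$ and $(f:g)$ differ by the degree of the greatest common divisor of their divisors of zeros. If the polynomials $f$ and $g$ have simple roots, this degree is the sum of $\mu_z$ over the common zeros $z$. Applying this to $(f_i,g_j)$ and to $(X,Y)$, and recalling that $\gcd(q,y)=1$, we obtain
$$\sum_{z\in Z_{ij}}\mu_z=bx_{ij},\qquad P(0,0)\neq0.$$

\textbf{3.} Put $P^*=X^aY^bP(1/X,\kappa/Y)$. On each $Z_{ij}$ the map $(X,Y)\mapsto(1/X,\kappa/Y)$ is complex conjugation. Since $P$ is real, $P^*$ also has multiplicity $\mu_z$ at every $z\in Z_{ij}$. If $P^*$ is not proportional to $P$, then B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ and the Cauchy--Schwarz inequality give
$$2ab\geq\sum_{i,j}\sum_{z\in Z_{ij}}\mu_z^2\geq b^2\Sigma>2\lambda b^2=2ab.$$
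So $P^*$ is proportional to $P$, and $P^*(0,0)\neq0$. This means that $X^aY^b$ occurs in $P$. That term dominates the others as $q,y\to\infty$, contrary to $P(q,y)=0$.
\end{proof}

\subsection{The set $\Omega(L)$}
From now on, $L\in\LL$ is a group of untwisted rank $\ell$ over a field of order $q=p^m$, and $n$ is its parameter if it is classical. We put $A=\Aut L$ and $k_j=k_j(q)$. Every exponent $e$ for which we need a prime in $R_e(p)$ will satisfy $e\geq\max\{3,m\ell/4\}$. After discarding finitely many $L$, all these primes exist. We write $s_j$ for a fixed prime in $R_{mj}(p)$. Then $s_j\in R_j(q)$ and $s_j>mj$, so $s_j$ does not divide $|\Out L|$.

For classical $L$, an index $j\in J(L)$ is called \emph{large} if $w(j)>n/2$, or if $L=O_{12}^+(q)$ and $j=6$. For $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$, the sets of large indices are defined to be
$$\{12,9,8,5\},\quad\{18,12,10,8\},\quad\{18,14,12,9,7\},\quad\{30,24,20,15\}.$$
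There are always at least four large indices. If $i\neq j$ are large, then no prime in $R_i(q)$ is adjacent in $GK(L)$ to a prime in $R_j(q)$. At most one large index is a power of $2$, so at most one of the corresponding primes $s_j$ is a Fermat prime. Put
$$\theta_j=\frac{2\sqrt{\varphi(j)}}{\sqrt{\varphi(j)}+\sqrt\ell}\leq1.$$

\begin{lemma}\label{l:choice}
One can choose a set $\CC_0$ of four or five large indices so that the following hold.
\begin{enumerate}
\item $\varphi(j)\geq\ell/6$ for all $j\in\CC_0$, and the sum of $\theta_j$ over any $|\CC_0|-1$ elements of $\CC_0$ exceeds $7/3$.
\item For $\ell\geq48$, the weights of the elements of $\CC_0$ are primes, and the elements are odd unless $L$ is unitary. As $n\to\infty$, these weights are $n-o(n)$ and differ pairwise by at least $\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For exceptional $L$, take all the large indices. Here $\varphi(j)\geq4$ and $\ell\leq8$, so $\theta_j>0.82$.

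The classical groups with exactly four large indices are $L_7^\pm(q)$, $L_8^\pm(q)$, $O_{10}^\pm(q)$, $O_{12}^\pm(q)$, $S_{12}(q)$ and $O_{13}(q)$. Take all four. For $L_8^\pm(q)$, we have $\ell=7$, and the three smallest values of $\varphi(j)$ are $2,4,4$; the sum of the corresponding $\theta_j$ exceeds $2.41$. For the others, $\ell\leq6$ and these values are at least $2,2,4$; the sum exceeds $2.36$.

The remaining groups have at least five large indices. It suffices to find five with $\ell/\varphi(j)<289/49=5.89\ldots$, since then $\theta_j>7/12$. Note that $\varphi(j)\geq\varphi(w(j))$. If $\ell\leq11$, any five will do. The same is true if $12\leq\ell\leq23$, since then $w(j)\geq7$ and $\varphi(j)\geq4$. If $24\leq\ell\leq47$, take indices of weights $n-1,\dots,n-5$. These weights exceed $18$, so $\varphi(j)\geq8$.

If $\ell\geq48$, there are five primes $w$ with $n/2<w<n$ by \cite{Ram}. Take $j=2w$ if $L$ is unitary and $j=w$ otherwise. By the prime number theorem, the primes can be chosen to satisfy (2) as $n\to\infty$.
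\end{proof}

Fix such a choice. For exceptional $L$, put $\CC=\CC_0$. For classical $L$, let $\CC$ consist of $\CC_0$, the two greatest elements of $J(L)$, and one more index. This is the index of weight $n$ if $L$ is linear or unitary, and the greatest odd element of $J(L)$ otherwise. All elements of $\CC$ are large, and $4\leq|\CC|\leq8$.

We define $\Omega(L)$ to consist of the numbers $k_j$ for $j\in\CC$, together with $k_{n-2}k_{n+2}$ if $n$ is even and $L$ is $S_{2n}(q)$, $O_{2n+1}(q)$ or $O_{2n}^+(q)$. The last number lies in $\omega(L)$ because of the torus with parts $(n/2-1,-1)$ and $(n/2+1,-1)$.

For $L_8^\pm(q)$ and $O_{10}^\pm(q)$, the set $\Omega(L)$ has four elements. For $O_{12}^+(q)$, the condition $\Omega(L)\subseteq\omega(G)$ says that $G$ has elements of orders $k_5$, $k_6$, $k_{10}$ and $k_4k_8$.

\begin{lemma}\label{l:aut}
Let $i\neq j$ be large indices.
\begin{enumerate}
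\item If $r$ is an odd prime adjacent to $s_j$ in $GK(A)$, then $rs_j\in\omega(\Inndiag L)$.
\item No prime in $R_i(q)$ is adjacent to $s_j$ in $GK(A)$.
\item If $a\mid k_i$, $b\mid k_j$ and $ab\in\omega(A)$, then $a$ or $b$ divides $|\Out L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise an element of $L$ of order $s_j$ is centralized by an element of order $r$ outside $\Inndiag L$. By \cite[Proposition~4.9.1]{GLS}, the latter is conjugate to a field automorphism, and $s_j$ divides the order of the group of the same type over the field of order $q^{1/r}$. Since $s_j\in R_{rj}(q^{1/r})$, we get $rj\in J(L)$. But $w(rj)=rw(j)>n$ if $L$ is classical, and $3j>\max J(L)$ if $L$ is exceptional.

(2) This follows from (1), since primes in $R_i(q)$ do not divide $|\Inndiag L:L|$.

(3) We have $ab/d\in\omega(L)$ for some divisor $d$ of $|\Out L|$. If neither $a$ nor $b$ divides $d$, then a prime in $R_i(q)$ is adjacent in $GK(L)$ to a prime in $R_j(q)$.
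\end{proof}

\section{Proof of Theorem \ref{t:main}: Case of different characteristics}\label{s:cross}

\subsection{General observations}
Suppose that $\Omega(L)\subseteq\omega(G)\subseteq\omega(A)$. By Lemma~\ref{l:aut}, the primes $s_j$ with $j\in\CC$ form a coclique in $GK(G)$. Let $S$ and $K$ be given by Lemma~\ref{l:str} for this coclique. Call a prime \emph{good} if it divides $|S|$ but not $|G|/|S|$. All but at most one of the $s_j$, $j\in\CC$, are good.

Moreover, let $i$ be large and $r\in R_i(q)\cap\pi(K)$. Then $r$ and the primes $s_j$, $j\in\CC\setminus\{i\}$, form a coclique containing two good primes. By Lemma~\ref{l:str},
\begin{equation}\label{e:good}
\text{all }s_j\text{ with }j\in\CC\setminus\{i\}\text{ are good and not adjacent to }r.
\end{equation}

Assume that the conclusion of Theorem~\ref{t:main}, with this $K$, fails for infinitely many $L$. Choose a sequence of counterexamples $(L,G)$ with $Q=q^\ell\to\infty$. We suppress the index of the sequence and pass to subsequences without comment, so that all the limits below exist.

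The \emph{size} of a sequence $a$ of positive integers is $\|a\|=\lim\log a/\log Q$, and $a$ is \emph{negligible} if $\|a\|=0$. We write $a\preceq b$ if $a/\gcd(a,b)$ is negligible, and $a\asymp b$ if $a\preceq b$ and $b\preceq a$.

The number $|\Out L|$ is negligible. Every element of $\omega(A)$ is at most $|\Out L|\cdot4\ell p\,(q+1)^\ell$, and so has size at most $2$. For $j\in\CC_0$ we have $k_j\asymp\Phi_j(q)$, and $k_j$ is not negligible by Lemma~\ref{l:choice}(1). By Lemma~\ref{l:aut}(3),
\begin{equation}\label{e:apart}
\parbox{0.8\textwidth}{no element of $\omega(A)$ is divisible by nonnegligible divisors of both $k_i$ and $k_j$ for distinct $i,j\in\CC_0$.}
\end{equation}

If $S$ is of Lie type, let $u=v^\alpha$ be the order of its field and $v$ its characteristic. The bound on element orders shows that $\log u$ and the rank of $S$ are $O(\log Q)$. Hence $\exp_v S\preceq v$, and $|\Out S|$ is negligible. The latter is also true for all other simple groups $S$.

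\begin{lemma}\label{l:K}
There is at most one $j\in\CC_0$ such that $\gcd(k_j,\exp K)$ is not negligible. For every other $j\in\CC_0$, the group $S$ has an element whose order divides $k_j$ and has the same size as $k_j$.
\end{lemma}

\begin{proof}
Suppose that there are two such indices $i$ and $j$. Choose a good $s_c$ with $c\in\CC\setminus\{i,j\}$. By Lemmas~\ref{l:aut}(2) and~\ref{l:hall}, the group $K$ has an element of order $\gcd(k_ik_j,\exp K)$, contrary to \eqref{e:apart}. For the second claim, take an element of order $k_j$ in $G$, pass to $G/K$, and raise it to the power $|G/K:S|$.
\end{proof}

\begin{lemma}\label{l:lie}
$S$ is a group of Lie type, and $|S|\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:K}, $|S|\to\infty$, so we need only exclude the alternating groups. Let $S$ be alternating of degree $N$. For any fixed $k$, it has an element whose order is a product of $k$ primes between $N/(2k)$ and $N/k$. Thus $k\|N\|\leq2$, and $N$ is negligible.

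Take the elements given by Lemma~\ref{l:K} for two indices. The order of each is a product of pairwise coprime odd prime powers, which are negligible and have sum at most $N$. Split these prime powers into two sets with nonnegligible products. One of the sets has sum at most $N/2$. Using disjoint cycles for the two indices, we obtain an element contradicting \eqref{e:apart}.
\end{proof}

Call $j\in\CC_0$ \emph{visible} if $S$ has a semisimple element $z_j$ such that $|z_j|$ divides $k_j$ and $|z_j|\asymp k_j$.

\begin{lemma}\label{l:vis}
All but at most one of the indices in $\CC_0$ are visible.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{l:K}, there are distinct $i,j\in\CC_0$ such that $\gcd(k_i,\exp K)$ and $v$ are not negligible and $v$ divides $k_j$. In particular, $v$ is odd and does not divide $|\Out S|$. Take $r\in R_i(q)\cap\pi(K)$, so that \eqref{e:good} holds.

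If $v\in\pi(K)$, apply Lemma~\ref{l:hall} with $s=s_c$, where $c\in\CC\setminus\{i,j\}$. It gives an element of order $v\gcd(k_i,\exp K)$, contrary to \eqref{e:apart}. So $v$ is good.

By Lemma~\ref{l:hh}, none of the primes $s_c$, $c\in\CC\setminus\{i\}$, is parabolic. At least two of them differ from $v$, so $S$ is exceptional by Lemma~\ref{l:par}. Then $S$ contains an elementary abelian group of order $v^2$. By the Frattini argument, such a group normalizes a Sylow $r$-subgroup of $K$, whence $rv\in\omega(G)$. Therefore $v\neq s_j$. Now $vs_j$ divides $k_j$ and both primes are good, so $vs_j\in\omega(S)$. Thus $s_j$ is parabolic, a contradiction.
\end{proof}

We may assume that either $S$ has a fixed Lie type, or $S$ is classical with parameter $N\to\infty$. In the first case we use the notation of Lemma~\ref{l:fixed}, and Lemma~\ref{l:vis} gives $0<\|y\|<\infty$. In the second case, Lemmas~\ref{l:tori} and~\ref{l:vis} give $0<\|u^N\|<\infty$, so $4N(u^2-1)$ is negligible. Put $\tau=-1$ if $S$ is unitary and $\tau=1$ otherwise.

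\begin{lemma}\label{l:many}
Let $N\to\infty$ and $\delta>0$. There is no $B$ of finite size such that $u^w-\tau\preceq B$ for every sequence of primes $w\in(\delta N/2,\delta N)$.
\end{lemma}

\begin{proof}
For distinct odd primes $w$, the numbers $u^w-\tau$ have pairwise greatest common divisor $u-\tau$, which is negligible. Taking $k$ such primes gives $\|B\|\geq k\delta\|u^N\|/2$ for every fixed $k$.
\end{proof}

\subsection{Groups of bounded rank}

\begin{prop}\label{p:bounded}
If $\ell$ is bounded, then $v=p$.
\end{prop}

\begin{proof}
Assume that $v\neq p$. We may fix the type of $L$ and the set $\CC_0$. Since $\exp A$ has finite size, Lemmas~\ref{l:tori} and~\ref{l:many} show that $S$ has bounded rank, so we may fix its type too. We apply Proposition~\ref{p:gcd} to the coprime numbers $q$ and $y$, the polynomials $\Phi_i$ with $i\in J(L)$, and the polynomials $g_j$ of $S$. Put $b_j=\lambda\deg g_j$. Then
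\begin{equation}\label{e:two}
\sum_{i,j}\frac{x_{ij}^2}{\varphi(i)\,b_j}\leq2.
\end{equation}

For a visible index $c$, let $J_c=\{j\mid x_{cj}>0\}$. The element $z_c$ lies in a maximal torus $T$, so $\Phi_c(q)\preceq\prod_{j\in J_T}g_j(y)$. As the numbers $g_j(y)$ have bounded pairwise common divisors, it follows that
$$J_c\subseteq J_T\quad\text{and}\quad\sum_{j\in J_c}x_{cj}=\varphi(c).$$
Hence $P_c=\prod_{j\in J_c}g_j(y)$ is an element order of $S$, and so of $L$, up to a negligible factor. By \eqref{e:apart}, the sets $J_c$ are pairwise disjoint.

Lemma~\ref{l:fixed} for $L$ gives a set $I_c\subseteq J(L)$ such that
$$P_c\preceq p\prod_{i\in I_c}\Phi_i(q),\qquad\sum_{i\in I_c}\varphi(i)\leq\ell.$$
Clearly $c\in I_c$. Put $\xi_i=\sum_{j\in J_c}x_{ij}$ and $\sigma=\sum_{i\in I_c}\xi_i$, so that $\sigma\geq\xi_c=\varphi(c)\geq2$. Then
$$\sum_{j\in J_c}b_j=\sigma+\eta_c,$$
where $\eta_c\in[0,1]$ is $\ell$ times the size of the $p$-part of $P_c$. If $\eta_c>0$, then $p\to\infty$ and $p$ divides $P_c$. So this happens for at most one $c$.

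Write $\theta=\theta_c$. For $i\neq c$ we use the inequality $\xi_i^2/\varphi(i)\geq\theta\xi_i-\theta^2\varphi(i)/4$. Since $\varphi(c)(1-\theta/2)^2=\theta^2\ell/4$ by the definition of $\theta_c$, we obtain
$$\sum_{i\in I_c}\frac{\xi_i^2}{\varphi(i)}\geq\varphi(c)+\theta(\sigma-\varphi(c))-\frac{\theta^2}{4}(\ell-\varphi(c))=\theta\sigma.$$
By the Cauchy--Schwarz inequality,
$$\sum_{i\in I_c}\sum_{j\in J_c}\frac{x_{ij}^2}{\varphi(i)\,b_j}\geq\frac1{\sigma+\eta_c}\sum_{i\in I_c}\frac{\xi_i^2}{\varphi(i)}\geq\frac{\theta_c\,\sigma}{\sigma+\eta_c}.$$
The right side equals $\theta_c$ if $\eta_c=0$, and it is always at least $\theta_c-1/3$. Summing over the visible indices and using Lemmas~\ref{l:choice}(1) and~\ref{l:vis}, we see that the left side of \eqref{e:two} exceeds $7/3-1/3=2$. This is a contradiction.
\end{proof}

\subsection{Groups of unbounded rank}

\begin{prop}\label{p:unbounded}
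If $\ell\to\infty$, then $v=p$.
\end{prop}

\begin{proof}
Assume that $v\neq p$. Now $L$ is classical and $q^{o(n)}$ is negligible. Put $\epsilon=-1$ if $L$ is unitary and $\epsilon=1$ otherwise. For $j\in\CC_0$, let $B_j=q^{w(j)}-\epsilon$. Since $w(j)$ is prime, $B_j\asymp k_j$. We claim that
\begin{equation}\label{e:cent}
\text{if }t\in\omega(A)\text{ and }\gcd(t,k_j)\text{ does not divide }|\Out L|\text{, then }t\preceq B_j.
\end{equation}
Indeed, $t/d\in\omega(L)$ for some divisor $d$ of $|\Out L|$, and $t/d$ has a prime divisor in $R_j(q)$. So the corresponding torus of $L$ has the part $(w(j),\epsilon)$. The other parts have total weight $o(n)$, and the unipotent part is negligible.

\textbf{1.} For every visible $j$, we find a number $F_j\asymp B_j$ of a special form.

Suppose that $S$ has a fixed type. Take a maximal torus $T$ containing $z_j$ and put $F_j=\prod_{i\in J_T}g_i(y)$. Then $B_j\preceq F_j$, and $F_j\preceq B_j$ by \eqref{e:cent}.

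Suppose that $N\to\infty$. Choose a prime power dividing $|z_j|$ but not the negligible number $4N(u^2-1)|\Out L|$. It divides $F_j=u^{w_j}-t_j$ for some part $(w_j,t_j)$ of a maximal torus containing $z_j$. By Lemma~\ref{l:tori} and \eqref{e:cent}, every maximal torus $T$ of $S$ with this part satisfies $\exp T\preceq B_j$. Hence $F_j\preceq B_j$, and also $u^w-\tau\preceq B_j$ for odd $w<N-w_j$. Lemma~\ref{l:many} yields $N-w_j=o(N)$. So the other parts contribute a negligible factor to $|z_j|$, and $F_j\asymp B_j$.

In both cases the $p$-part of $F_j$ is at most $(nq)^{O(1)}$. To see this, note that $\exp_pS\leq\exp_pA\leq4\ell p\,|\Out L|$. In the first case $F_j$ divides a bounded multiple of $\exp S$. In the second case it divides $4N(u^2-1)\exp S$, where $u^2-1\in\omega(S)$ and $N=O(n\log q)$.

\textbf{2.} Take visible indices $i$ and $j$ with $d=w(j)-w(i)>0$. Then $\sqrt n\leq d=o(n)$, and
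$$B_j-q^dB_i=\epsilon(q^d-1).$$
Choose a negligible positive integer $c$ such that $c_i=cB_i/F_i$ and $c_j=cB_j/F_j$ are integers. These integers are negligible too, and
\begin{equation}\label{e:gap}
c_jF_j-q^dc_iF_i=c\epsilon(q^d-1).
\end{equation}

If $N\to\infty$, then \eqref{e:gap} shows that $c_ju^{w_j}-q^dc_iu^{w_i}$ is zero or has negligible absolute value. It is divisible by the nonnegligible number $u^{\min\{w_i,w_j\}}$, so it is zero.

If $S$ has a fixed type, then \eqref{e:gap} is a polynomial equation for $y$ with negligible integer coefficients. Its lowest nonzero coefficient would be divisible by $y$, which is not negligible. So the equation holds identically, and we may compare the leading coefficients.

In both cases $q^dc_i/c_j$ is an integral power of $v$. Since $c_i/c_j=B_iF_j/(B_jF_i)$ and $p$ divides neither $v$ nor $B_j$, it follows that $q^d$ divides $F_i$. Thus $q^{\sqrt n}\leq(nq)^{O(1)}$, which is false for large $n$.
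\end{proof}

\section{Proof of Theorem \ref{t:main}: Case of equal characteristics}\label{s:equal}

By Lemma~\ref{l:lie} and Propositions~\ref{p:bounded} and~\ref{p:unbounded}, $S$ is a group of Lie type over a field of order $p^\alpha$. We identify it by the greatest multiplicative orders of $p$ modulo its prime divisors, a method that goes back to Artin \cite{Art}.

\begin{lemma}\label{l:big}
If $i$ is large and $r\in R_i(q)\cap\pi(K)$, then $S$ is exceptional and $r\in\pi(S)$.
\end{lemma}

\begin{proof}
Among the primes $s_j$ in \eqref{e:good}, at least two are not Fermat primes. By Lemma~\ref{l:hh} they are not parabolic, so $S$ is exceptional by Lemma~\ref{l:par}. Now apply Lemma~\ref{l:exc}.
\end{proof}

A prime $s>3$ dividing $|\Out S|$ divides $|S|$ or $\alpha$. So Lemma~\ref{l:big} implies that
\begin{equation}\label{e:inS}
\text{if }j\in\CC\text{ and }mj\geq\alpha\text{, then }s_j\in\pi(S).
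\end{equation}

For a group $X$ of Lie type over a field of order $p^f$, put
$$E(X)=\{e\mid e/\gcd(e,f)\in J(X)\}.$$
A prime in $R_e(p)$ divides $|X|$ if and only if $e\in E(X)$. The greatest element of $E(X)$ is $e_1(X)=f\max J(X)$. The elements exceeding $e_1(X)/2$ are the numbers $fj$ with $j\in J(X)$ and $j>\max J(X)/2$. Table~\ref{tab} lists all $X$ having at least two such elements. It gives the two greatest values of $j$, and the third one for the groups of type $E$. Let $e_2(X)$ be the second greatest element of $E(X)$.

\begin{table}[ht]
\caption{The greatest elements of $J(X)$}\label{tab}
$\begin{array}{|l|l||l|l|}
\hline
X&j&X&j\\
\hline
L_k,\ k\geq3&k,\ k-1&F_4&12,\ 8\\
U_k,\ U_{k+1},\ k\geq5\text{ odd}&2k,\ 2k-4&E_6&12,\ 9,\ 8\\
U_4&6,\ 4&{}^2E_6&18,\ 12,\ 10\\
S_{2k},\ O_{2k+1},\ k\geq3&2k,\ 2k-2&E_7&18,\ 14,\ 12\\
O_{2k}^-,\ O_{2k+2}^+,\ k\geq3&2k,\ 2k-2&E_8&30,\ 24,\ 20\\
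\hline
\end{array}$
\end{table}

\begin{lemma}\label{l:top}
We have $e_1(S)=e_1(L)$ and $e_2(S)=e_2(L)$. If $L$ or $S$ is exceptional, then $S\simeq L$.
\end{lemma}

\begin{proof}
Put $e_1=e_1(L)$. Suppose that $e\in E(S)$ and $e>e_1/2$. A prime in $R_e(p)$ exceeds $m$ and divides $|A|$, so it divides $|L|$. Thus $e\in E(L)$. In particular, $2\alpha\leq e_1(S)\leq e_1$. Conversely, the indices listed for $L$ in Table~\ref{tab} lie in $\CC$, so \eqref{e:inS} shows that their multiples by $m$ lie in $E(S)$. This proves the first claim. It also shows that if $L$ or $S$ is of type $E$, then its third entry gives an element of both $E(L)$ and $E(S)$.

For $E_6$, $E_7$ and $E_8$ this element is $2e_1/3$, and $e_2/e_1$ equals $3/4$, $7/9$ and $4/5$. For ${}^2E_6$ it is $5e_1/9$, and $e_2/e_1=2/3$. Let $X$ be a group of another type in Table~\ref{tab} with the same $e_1$ and $e_2$. Then this element does not lie in $E(X)$: either it is not a multiple of $f$, or $X$ is $U_9$ or $U_{10}$ and it equals $12f$. So $L$ and $S$ have the same type, and $\alpha=m$. Finally, $S$ is not of type $F_4$, since the only groups in $\LL$ with $e_2/e_1=2/3$ are the groups ${}^2E_6(q)$.
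\end{proof}

\begin{prop}\label{p:equal}
$S\simeq L$ or $S\simeq L^*$.
\end{prop}

\begin{proof}
We may assume that $L$ and $S$ are classical. Put $\delta=e_1(L)-e_2(L)$ and $k=e_1(L)/\delta$.

\textbf{1.} Let $L$ be unitary. Then $2k$ is an odd integer and $2k\geq7$. By Table~\ref{tab}, both $L$ and $S$ are among $U_{2k}(q)$ and $U_{2k+1}(q)$. If $j$ is the index of weight $2k+1$, then $s_j$ divides the order of the second group but not of the first. If $L$ is the first group, then $s_j\notin\pi(A)$. If $L$ is the second, then $s_j\in\pi(S)$ by \eqref{e:inS}. In either case $S\simeq L$.

Otherwise $k\geq4$ is an integer, and $L$ and $S$ are among the groups
$$L_k(p^\delta);\qquad O_{2k}^-(q_0);\qquad S_{2k}(q_0),\ O_{2k+1}(q_0);\qquad O_{2k+2}^+(q_0),$$
where $q_0=p^{\delta/2}$. If both are linear, we are done.

\textbf{2.} Suppose that exactly one of them is linear. Let $w$ be the odd one of the numbers $k$ and $k-1$, and take $r_1\in R_{\delta w}(p)$ and $r_2\in R_{\delta w/2}(p)$. Both primes lie in $R_w(p^\delta)$, so $r_1r_2$ is an element order of the linear group. It is not an element order of the other group, because $r_1\in R_{2w}(q_0)$, $r_2\in R_w(q_0)$ and $2w>k+1$. The primes $r_1$ and $r_2$ are odd and exceed $\delta/2$, so they do not divide the order of the outer automorphism group of that other group.

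If $S$ is linear, this contradicts $\omega(S)\subseteq\omega(A)$. If $L$ is linear, then $w\in\CC$, and so $r_1r_2\in\omega(G)$. By Lemma~\ref{l:big}, neither prime divides $|K|$. Hence $r_1r_2\in\omega(S)$, again a contradiction.

\textbf{3.} Thus $\alpha=m$ and $q_0=q$. Assume that $S\not\simeq L,L^*$. Let $X$ be the one of $L$ and $S$ that comes later in the above list, and let $Y$ be the other. The parameter $l$ of $X$ is at least $5$. Put $b=s_l$ if $l$ is odd and $b=s_{l-2}s_{l+2}$ if $l$ is even. Then $b\in\omega(X)\setminus\omega(Y)$. For odd $l$, this holds because $l\notin J(Y)$. For even $l$, a torus of order divisible by $b$ needs the parts $(l/2-1,-1)$ and $(l/2+1,-1)$, and $Y$ has no such torus. Also $b$ is coprime to $|\Out Y|$.

Hence $Y\neq L$, for otherwise $b\in\omega(S)\setminus\omega(A)$. So $X=L$, $l=n$ and $b\in\omega(G)$. If $n$ is odd, then $n\in\CC$, and $b\in\omega(S)$ by \eqref{e:inS}, a contradiction.

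Let $n$ be even. Then $n-1\in\CC$, so $s_{n-1}\in\pi(S)\setminus\pi(K)$ by \eqref{e:inS} and Lemma~\ref{l:big}. Therefore $S$ is $O_{2n}^-(q)$, $S_{2n-2}(q)$ or $O_{2n-1}(q)$. Each of these has a Levi subgroup of type $GL_{n-1}(q)$, so $s_{n-1}$ is parabolic. It is not a Fermat prime, and by Lemma~\ref{l:aut}(1) it is not adjacent to $s_{n-2}$. Lemma~\ref{l:hh} gives $s_{n-2}\notin\pi(K)$. Since $n+2$ is large, Lemma~\ref{l:big} gives $s_{n+2}\notin\pi(K)$. Thus $b\in\omega(S)$, a contradiction.
\end{proof}

\begin{prop}\label{p:solv}
If $L$ is not special, then $K$ is solvable.
\end{prop}

\begin{proof}
Let $r$ be an odd prime dividing the order of a nonabelian composition factor of $K$. By Lemmas~\ref{l:hall} and~\ref{l:aut}(1), for every large $j$ with $s_j\notin\pi(K)$, the prime $r$ divides the order of the centralizer in $\Inndiag L$ of an element of order $s_j$.

Let $L$ be classical. By Lemma~\ref{l:big}, this applies to all large $j$. Using two indices of weight at least $n-1$, we see that $r$ divides both numbers in the relevant row below.
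$$\begin{array}{lll}
L_n^\varepsilon(q):&(q^n-\varepsilon^n)/(q-\varepsilon),&q^{n-1}-\varepsilon^{n-1};\\
S_{2n}(q),\ O_{2n+1}(q),\ n\text{ odd}:&q^n+1,&q^n-1;\\
S_{2n}(q),\ O_{2n+1}(q),\ O_{2n}^-(q),\ n\text{ even}:&q^n+1,&q(q^2-1)(q^{n-1}-1);\\
O_{2n}^\varepsilon(q),\ n\text{ odd}:&q^n-\varepsilon,&(q^{n-1}+1)(q+\varepsilon);\\
O_{2n}^+(q),\ n\text{ even}:&q^{n-1}+1,&q^{n-1}-1.
\end{array}$$
In the first row $r$ divides $\gcd(n,q-\varepsilon)$. In the other rows the two numbers have no common odd prime divisor.

Let $L$ be exceptional. Then at most one large index is lost. For $E_6^\varepsilon(q)$, the prime $r$ divides both $\Phi_3\Phi_9\Phi_{12}$ and $q\Phi_1\Phi_2\Phi_5\Phi_8$, with the polynomials evaluated at $\varepsilon q$, so $r=3$. For $E_7(q)$, it divides both $\Phi_2\Phi_{14}\Phi_{18}$ and $\Phi_1\Phi_7\Phi_9$, evaluated at $q$, which is impossible. For $E_8(q)$, the four centralizers have pairwise coprime orders.

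So if $L$ is not special, there is at most one possibility for $r$. By Burnside's $p^aq^b$-theorem, $K$ has no nonabelian composition factors.
\end{proof}

Propositions~\ref{p:equal} and~\ref{p:solv} contradict the choice of the sequence of counterexamples. Theorem~\ref{t:main} is proved.

\begin{proof}[Proof of Theorem \ref{t:as}]
Item (1) is a special case of Theorem~\ref{t:main}. In (2), the subgroup $K$ is solvable, so $K=1$ by \cite{MS}.

In (3), put $\pi=\pi(H/L)$. At least two of the primes $s_j$, $j\in\CC$, are good and not Fermat primes. By Lemma~\ref{l:aut}(1), they are not adjacent to any prime in $\pi$. So $K$ is a $\pi'$-group by Lemmas~\ref{l:par}, \ref{l:hh} and~\ref{l:exc}.

The group $\Out S$ is an extension of the $\pi'$-group $\Inndiag S/S$ by an abelian group. Hence $G$ has a normal Hall $\pi'$-subgroup $G_1$, and $K\leq G_1$. The set $\omega(G_1)$ consists of the $\pi'$-numbers in $\omega(H)$, so it equals $\omega(L)$. By \cite[Theorem~1]{GSV}, the group $G_1$ is almost simple with socle $L$. As $G_1/K$ is nonsolvable, it follows that $K=1$ and $S\simeq L$.
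\end{proof}

\begin{proof}[Proof of Theorem \ref{t:few}]
For odd $q$, the number $p(q^{n-1}+1)$ lies in $\omega(S_{2n}(q))$ but not in $\omega(O_{2n+1}(q))$ \cite{But10}. So Theorem~\ref{t:main} gives $S\simeq L$. The preimage of $S$ in $G$ is then isospectral to $L$. For $L\in\LL$, no proper cover of $L$ is isospectral to $L$ \cite[Theorem~3.6]{Survey}, whence $K=1$.
\end{proof}

We close with the examples mentioned in the introduction.

\textbf{1.} For every $q$, the group $O_9(q)$ is isospectral to $V\rtimes\Omega_8^-(q)$, where $V$ is the natural module \cite{GS}. So all three theorems fail for infinitely many groups of rank $4$.

\textbf{2.} Let $q$ be odd, $L=S_{2n}(q)$ and $G=O_{2n+1}(q)$. The description of spectra in \cite{But10} gives $\Omega(L)\subseteq\omega(G)\subseteq\omega(L)$. This explains both the presence of $L^*$ in Theorem~\ref{t:main} and the restriction in Theorem~\ref{t:few}.

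\textbf{3.} Suppose that $30$ divides $\gcd(n,q-1)$ and $n-1$ is not a power of $p$. By \cite{But08}, every element order of $PGL_n(q)$ that is maximal under divisibility is a multiple of $\gcd(n,q-1)$. Hence $PGL_n(q)$ is isospectral to $PGL_n(q)\times\mathrm{Alt}_5$, and the subgroup $K$ can indeed be nonsolvable when $L$ is special.

\end{document}
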